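# The spectral Neyman–Pearson lemma by splitting a tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakiboğlu's spectral Neyman–Pearson lemma expresses the least type II error of a test between two σ-finite measures as $\beta(\varepsilon)=\int_0^\infty (G(t)-\varepsilon)^+dt$, where $G$ is the tail function of the likelihood ratio. It also gives dual, quantile and derivative formulas for $\beta$. We give a short proof of the whole theorem. The identity $G=\min(G,\varepsilon)+(G-\varepsilon)^+$ splits the distribution of the likelihood ratio into two measures, and the density of the first is an optimal test. The other formulas come from computing one area in two ways. No threshold or tie-breaking probability has to be chosen, and no duality theorem is used.

## 1. The theorem

Let $w$ and $q$ be σ-finite measures on the same measurable space. A *test* is a measurable function $T$ with values in $[0,1]$. Its *size* is $\int T\,dw$ and its *error* is $\int(1-T)\,dq$. For real $\varepsilon$, put

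$$\beta(\varepsilon)=\inf\Big\{\int(1-T)\,dq:\ \int T\,dw\le\varepsilon\Big\}.$$

We write $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$, and use the conventions $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$.

Choose a version of $u=dw/d(w+q)$ with values in $[0,1]$, and let $r=(1-u)/u\in[0,\infty]$. Then

$$w(r=\infty)=0,\qquad dq=r\,dw\ \text{ on }\{r<\infty\}.\tag{1}$$

The absolutely continuous parts of $w$ and $q$ with respect to each other have masses

$$m=w(r>0),\qquad M=\int r\,dw,$$

either of which may be infinite. For $t>0$, $\gamma\ge0$ and real $x$, define

$$G(t)=w(r\ge t),\qquad h(\gamma)=\int (r\wedge\gamma)\,dw,\qquad F(x)=w(1/r\le x).$$

The lower and upper quantiles of $F$ are

$$F^\wedge(s)=\inf\{x\in\mathbb R:F(x)\ge s\},\qquad F^\vee(s)=\inf\{x\in\mathbb R:F(x)>s\}.$$

In the notation of [1], $r=dq_\sim/dw$ holds $w$-a.e., $m=\|w_\sim\|$, $M=\|q_\sim\|$, and $h$ is the primitive entropy spectrum. The "non-void" hypothesis of [1] is $h(1)<\infty$.

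**Theorem** (Nakiboğlu [1, Theorem 1]). *For every real $\varepsilon$:*

**(i)** $\displaystyle \beta(\varepsilon)=\int_0^\infty (G(t)-\varepsilon)^+\,dt.$

**(ii)** $\displaystyle \beta(\varepsilon)=\sup_{\gamma\ge0}\,[h(\gamma)-\gamma\varepsilon].$

*If $h(1)<\infty$, the following also hold.*

**(iii)** *For $0\le\varepsilon\le m$, some test has size exactly $\varepsilon$ and error $\beta(\varepsilon)$.*

**(iv)** *If $\varepsilon\ge0$ and $1/F^\vee(\varepsilon)\le\gamma\le 1/\max(F^\wedge(\varepsilon),0)$, then*

$$\beta(\varepsilon)=\int_0^\gamma (G(t)-\varepsilon)\,dt.$$

*For $\varepsilon>0$, every such $\gamma$ is finite and $\beta(\varepsilon)=h(\gamma)-\gamma\varepsilon$.*

**(v)** *Let $g$ be any function with $1/F^\vee\le g\le1/F^\wedge$ on $(0,m)$, extended by zero to $[m,\infty)$. Then*

$$\beta(\varepsilon)=\int_\varepsilon^m g(s)\,ds\qquad(0\le\varepsilon\le m).$$

*If $M<\infty$, then $\beta(\varepsilon)=M-\int_0^\varepsilon g(s)\,ds$ for all $\varepsilon\ge0$.*

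**(vi)** *The one-sided derivatives of $\beta$ are*

$$D_-\beta(\varepsilon)=-\frac1{F^\wedge(\varepsilon)}\quad(\varepsilon>0),\qquad D_+\beta(\varepsilon)=-\frac1{F^\vee(\varepsilon)}\quad(\varepsilon\ge0).$$

*For $0<\varepsilon<m$, the subdifferential $\partial\beta(\varepsilon)$ is contained in $(-\infty,0)$.*

**(vii)** *The function $\beta$ is non-increasing, convex and continuous on $[0,\infty)$, and finite on $(0,\infty)$. It maps $(0,m)$ bijectively onto $(0,M)$.*

When $\beta(0)=\infty$, continuity and the right derivative at $0$ are understood in the extended reals. In (i) and (iv) one may replace $G(t)$ by $w(r>t)=G(t+)$, as [1] does, because a monotone function has only countably many jumps.

## 2. Previous proofs and what is new

### Previous proofs

The optimality of likelihood-ratio tests is due to Neyman and Pearson [2]. The textbook proof [3, Theorem 3.2.1] selects a quantile of $r$ as a threshold, randomizes on ties, and compares the resulting test with an arbitrary competitor. The bathtub principle [4, Theorem 1.14] is its counterpart in analysis.

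Forms of (ii) for probability measures were known before [1]; see [5, Proposition 3.2] and the survey in [1, §I-A]. Elkayam and Feder [6] deduce (ii) and (iv) from the Neyman–Pearson lemma for discrete probability measures. Tabri [7] recently proved the lemma and (ii) for probability measures by partial matching and complementary slackness. His proof also selects a threshold and a tie-breaking probability, and it treats the two endpoints separately.

The only proof of the full theorem that I know is in [1]. It uses:

- a lemma on the two quantile functions (Lemma 1);
- a lemma on the limits and one-sided derivatives of $h$ (Lemma 3);
- a construction of randomized threshold tests (Lemma 6);
- a Lagrangian lower bound, followed by separate arguments for $\varepsilon=0$, $0<\varepsilon<m$, $\varepsilon=m$ and $\varepsilon>m$;
- biconjugation, inversion of subdifferentials, and regularity theorems for convex functions.

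### What is new

The contribution is the proof. The routes above reach (i), if at all, through a threshold test and the dual formula. We prove (i) first, from the observation that one test can be optimal on all the level sets $\{r\ge t\}$ at once. That test is a Radon–Nikodym derivative, and its construction is the same for every $\varepsilon\ge0$, with or without atoms. Duality becomes a consequence of (i).

| Task | Previous method | Here |
|---|---|---|
| Lower bound | Multiplier or threshold comparison [1, 3, 7] | $\int_{r\ge t}T\,dw\le G(t)\wedge\varepsilon$ |
| Optimal test | Threshold, quantile inequalities, tie-breaking, endpoint cases [1, 3, 7] | Density of the measure with tail $G\wedge\varepsilon$ |
| Optimal $\gamma$ | Calculation with threshold tests [1, 6] | Sign of $G-\varepsilon$ |
| Quantile and derivative formulas | Derivatives of $h$, conjugacy, quantile lemma [1] | Exchange of two integrals |

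The individual devices have precedents. The lower bound uses the layer-cake argument behind the Hardy–Littlewood rearrangement inequality [4, Theorems 1.13 and 3.4]. The function $a$ below is the decreasing rearrangement of $r$. For probability measures, the measure with tail $G\wedge\varepsilon$ is, after normalization, the tail distribution that Rockafellar and Uryasev [8] use to define conditional value-at-risk. Attaining an upper bound on all level sets simultaneously is an idea found in Huber and Strassen [9, Lemma 2.4]. None of these results is assumed below.

### Tools

Besides basic properties of the integral, we use Tonelli's theorem, the Radon–Nikodym theorem (already needed to define $r$), and the correspondence between measures and distribution functions in the following form.

> Call $H:(0,\infty)\to[0,\infty)$ a *tail* if it is non-increasing, left-continuous, and tends to $0$ at infinity. The formula $H(t)=\mu[t,\infty)$ is a bijection between tails and the Borel measures $\mu$ on $(0,\infty)$ that are finite on every $[t,\infty)$.

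This is the Lebesgue–Stieltjes correspondence [10, Theorem 1.16] in the variable $-\log t$.

## 3. Proof of the theorem

For a test $T$, write $G_T(t)=\int_{r\ge t}T\,dw$. Since $r=\int_0^\infty\mathbf 1\{r\ge t\}\,dt$, Tonelli's theorem and (1) give

$$\int(1-T)\,dq=\int_{r=\infty}(1-T)\,dq+\int_0^\infty\Big(\int_{r\ge t}(1-T)\,dw\Big)dt.\tag{2}$$

In the same way,

$$h(\gamma)=\int_0^\gamma G(t)\,dt,\qquad M=\int_0^\infty G(t)\,dt.\tag{3}$$

### Step 1. Split the tail: (i) and (iii)

If $T$ has size at most $\varepsilon$, then $G_T\le G\wedge\varepsilon$. The inner integral in (2) is therefore

$$G(t)-G_T(t)\ \ge\ (G(t)-\varepsilon)^+.\tag{4}$$

Hence $\beta(\varepsilon)\ge\int_0^\infty(G-\varepsilon)^+dt$. This integral is infinite if $\varepsilon<0$, and by (3) also if $h(1)=\infty$. So (i) holds in those cases.

Now let $\varepsilon\ge0$ and $h(1)<\infty$. The function $G$ is non-increasing and integrable on $(0,1)$, so it is finite everywhere. It is thus the tail of the measure $\nu(B)=w(r\in B)$ on $(0,\infty)$. Both terms on the right of

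$$G=(G\wedge\varepsilon)+(G-\varepsilon)^+$$

are also tails, so their measures add up to $\nu$. The first measure therefore has a density $\varphi:(0,\infty)\to[0,1]$ with respect to $\nu$. Put $\varphi(0)=0$, $\varphi(\infty)=1$ and $T=\varphi(r)$. Then

$$G_T(t)=\int_{[t,\infty)}\varphi\,d\nu=G(t)\wedge\varepsilon\qquad\text{for all }t>0.$$

Letting $t\downarrow0$ shows that $T$ has size $m\wedge\varepsilon$. For this test, the first term on the right of (2) vanishes and (4) is an equality for every $t$. This proves (i) and (iii).

### Step 2. Read off the sign of the integrand: (ii) and (iv)

For real $s$, let

$$a(s)=\text{length of }\{t>0:G(t)>s\},\qquad b(s)=\text{length of }\{t>0:G(t)\ge s\}.$$

Each of these sets is empty or an interval starting at $0$. We have $F(x)=G(1/x)$ for $x>0$ and $F(x)=0$ for $x\le0$. Substituting $x=1/t$ in the definitions of the quantiles gives

$$a(s)=\frac1{F^\vee(s)}\quad(s\ge0),\qquad b(s)=\frac1{F^\wedge(s)}\quad(s>0).\tag{5}$$

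Also $F^\wedge(0)=-\infty$ and $b(0)=\infty$. So the range of $\gamma$ in (iv) is $[a(\varepsilon),b(\varepsilon)]$.

The function $G-\varepsilon$ is positive before $a(\varepsilon)$, zero strictly between $a(\varepsilon)$ and $b(\varepsilon)$, and negative after $b(\varepsilon)$. By (i),

$$\int_0^\gamma(G(t)-\varepsilon)\,dt\le\beta(\varepsilon)$$

for every finite $\gamma\ge0$, and equality holds for every $\gamma\in[a(\varepsilon),b(\varepsilon)]$, finite or not. For finite $\gamma$, the left side equals $h(\gamma)-\gamma\varepsilon$ by (3). Taking $\gamma=a(\varepsilon)$, or letting $\gamma\uparrow\infty$ if $a(\varepsilon)=\infty$, proves (ii).

From now on, assume $h(1)<\infty$. Then $G(t)\to0$ as $t\to\infty$, so $b(\varepsilon)<\infty$ for $\varepsilon>0$. This completes (iv). Since $h(\gamma)\le\max(1,\gamma)h(1)$, it also shows that $\beta$ is finite on $(0,\infty)$.

### Step 3. Integrate in the other order: (v), (vi) and (vii)

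By (i), $\beta(\varepsilon)$ is the area under the graph of $G$ and above height $\varepsilon$. Indeed,

$$(G(t)-\varepsilon)^+=\int_\varepsilon^\infty\mathbf 1\{G(t)>s\}\,ds=\int_\varepsilon^\infty\mathbf 1\{G(t)\ge s\}\,ds.$$

Integrating over $t$ and applying Tonelli's theorem gives

$$\beta(\varepsilon)=\int_\varepsilon^\infty a(s)\,ds=\int_\varepsilon^\infty b(s)\,ds.\tag{6}$$

Note that $\beta(0)=M$ by (i) and (3). Since $\sup G=m$, we have $a(s)>0$ exactly when $s<m$.

*Proof of (v).* By (5), $a\le g\le b$ on $(0,\infty)$. Since $b(s')\le a(s)$ for $s<s'$, the function $g$ is non-increasing and hence measurable. Now (6) gives $\beta(\varepsilon)=\int_\varepsilon^\infty g(s)\,ds$ for $\varepsilon\ge0$, and both formulas follow.

*Proof of (vi).* As $s\downarrow\varepsilon$, the sets $\{G>s\}$ increase to $\{G>\varepsilon\}$. As $s\uparrow\varepsilon>0$, the sets $\{G\ge s\}$, which have finite length for $s>0$, decrease to $\{G\ge\varepsilon\}$. So $a$ is right-continuous, and $b$ is left-continuous on $(0,\infty)$. Wherever $\beta(\varepsilon)$ is finite, differentiating (6) therefore gives

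$$D_+\beta(\varepsilon)=-a(\varepsilon)\quad(\varepsilon\ge0),\qquad D_-\beta(\varepsilon)=-b(\varepsilon)\quad(\varepsilon>0).$$

If $\beta(0)=\infty$, the right difference quotients at $0$ equal $-\infty$. In that case $a(0)=\infty$ too, since otherwise $M=h(a(0))<\infty$ by (3). By (5), these are the stated derivatives. For $0<\varepsilon<m$, every subgradient is at most $D_+\beta(\varepsilon)=-a(\varepsilon)<0$.

*Proof of (vii).* The integrand in (i) is convex and non-increasing in $\varepsilon$, so $\beta$ is too. By (6), $\beta$ is continuous on $(0,\infty)$, where it is finite, and continuous at $0$ from the right by monotone convergence. Again by (6), it is strictly decreasing on $(0,m)$, with limits $M$ and $0$ at the two ends. It therefore maps $(0,m)$ bijectively onto $(0,M)$. If $m=0$, both intervals are empty. ∎

## 4. Recovering the threshold rule

The proof never used the shape of the optimal test. The classical threshold rule follows from the case of equality in (4).

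**Corollary.** *Suppose that $\beta(\varepsilon)<\infty$ and that $T$ has size at most $\varepsilon$. Then*

$$\int(1-T)\,dq-\beta(\varepsilon)=\int_{r=\infty}(1-T)\,dq+\int_0^\infty\big[(G(t)\wedge\varepsilon)-G_T(t)\big]\,dt.$$

*Hence $T$ is optimal if and only if $T=1$ holds $q$-a.e. on $\{r=\infty\}$ and $G_T=G\wedge\varepsilon$. Every optimal test satisfies, $w$-almost everywhere,*

$$T=1\ \text{ on }\{r>a(\varepsilon)\},\qquad T=0\ \text{ on }\{r<b(\varepsilon)\}.$$

*Proof.* By Step 1, the hypothesis forces $\varepsilon\ge0$ and $h(1)<\infty$, so $G$ is finite. Subtracting (i) from (2) gives the identity. The last integrand is non-negative and left-continuous, so its integral is zero only if it vanishes everywhere. This proves the criterion.

Let $T$ be optimal. For $t>a(\varepsilon)$ we have $G_T(t)=G(t)<\infty$, so $T=1$ holds $w$-a.e. on $\{r\ge t\}$. For $0<t<b(\varepsilon)$ we have $G_T(t)=\varepsilon\ge\int T\,dw$, so $T=0$ holds $w$-a.e. on $\{r<t\}$. Taking unions over rational $t$ finishes the proof. ∎

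## References

1. B. Nakiboğlu, *A spectral representation of the simple hypothesis testing problem*, arXiv preprint, first posted January 2026. Numbering refers to the revised full-length version.
2. J. Neyman and E. S. Pearson, On the problem of the most efficient tests of statistical hypotheses, *Phil. Trans. Roy. Soc. London A* 231 (1933), 289–337.
3. E. L. Lehmann and J. P. Romano, *Testing Statistical Hypotheses*, 3rd ed., Springer, 2005.
4. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
5. K. M. R. Audenaert, M. Mosonyi and F. Verstraete, Quantum state discrimination bounds for finite sample size, *J. Math. Phys.* 53 (2012), 122205.
6. N. Elkayam and M. Feder, *Variational formulas for the power of the binary hypothesis testing problem with applications*, arXiv:1601.06810, 2016.
7. R. V. Tabri, *A partial-matching proof of the Neyman–Pearson lemma*, arXiv:2611.07368, 2026.
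8. R. T. Rockafellar and S. Uryasev, Conditional value-at-risk for general loss distributions, *J. Banking & Finance* 26 (2002), 1443–1471.
9. P. J. Huber and V. Strassen, Minimax tests and the Neyman–Pearson lemma for capacities, *Ann. Statist.* 1 (1973), 251–263.
10. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
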